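# Diameter k versus 2k−1 from a de Bruijn graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalirrooyfard and Wein, and independently Li, proved that under SETH a $(2-\frac1k-\delta)$-approximation of the diameter of an unweighted directed graph with $m$ edges requires $m^{k/(k-1)-o(1)}$ time. We give a self-contained proof in which the reduction from $k$-Orthogonal Vectors and its analysis take about a page. The graph is a subgraph of a de Bruijn graph. It has one kind of vertex and one edge rule, and its analysis has no case distinctions. In a separate section we give a short proof of the same bound for undirected graphs, a theorem of Dalirrooyfard, Li and Vassilevska Williams.

## 1. Introduction

Fix an integer $k\ge2$. Constants and degrees of polynomials may depend on $k$.

A family of sets is **$k$-wise intersecting** if any $k$ of its members, with repetition allowed, have a common element. The $k$-Orthogonal Vectors problem (**$k$-OV**) asks whether a given family $A$ of $n$ subsets of $[d]=\{1,\dots,d\}$ fails to be $k$-wise intersecting. We assume $\emptyset\notin A$, since otherwise the answer is immediate.

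**Theorem 1.** From $A$ one can construct, in time $n^{k-1}\operatorname{poly}(d)$, an unweighted directed graph whose diameter is at most $k$ if $A$ is $k$-wise intersecting, and at least $2k-1$ otherwise.

The Strong Exponential Time Hypothesis (SETH) says that for every $\gamma>0$ there is a $q$ such that $q$-SAT on $N$ variables has no $2^{(1-\gamma)N}\operatorname{poly}(N)$-time algorithm. An $\alpha$-approximation of the diameter $D$ is a number in $[D/\alpha,D]$. Theorem 1 gives the main theorem of [DW], which is stated there for $k\ge4$.

**Theorem 2.** Let $k\ge2$ and $\delta,\varepsilon>0$. Assuming SETH, no algorithm computes a $(\frac{2k-1}{k}-\delta)$-approximation of the diameter of unweighted directed graphs with $m$ edges in time $O(m^{k/(k-1)-\varepsilon})$.

Refutations of SETH were announced in October 2026 (see [C, MIT]). They would make Theorem 2, read literally, vacuous, and we make no use of them. The substance of the result is the unconditional reduction in Theorem 1. Like the earlier reductions, it gives the same lower bound under the $k$-OV hypothesis, and under the analogue of SETH for CNF formulas of unbounded width. These two hypotheses remain open [C, MIT].

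### Previous work

Roditty and Vassilevska Williams [RV] proved the case $k=2$. Backurs et al. [BRSVW] proved $k=3$ for weighted graphs, and Li [L] removed the weights. Bonnet proved $k=4$, first for weighted directed graphs [B1] and then for unweighted undirected graphs [B2]. There are three earlier proofs for general $k$.

- Dalirrooyfard and Wein [DW] use $k+1$ layers, three families of auxiliary layers, two hubs and five types of edges. They treat $k=4$ separately.
- Li [L] treats all $k\ge3$ at once, and his is the simplest earlier proof I know. His graph is also layered, with separate edges for changing vectors and for changing coordinates.
- Dalirrooyfard, Li and Vassilevska Williams [DLV] prove the stronger, undirected theorem. Their vertices are configurations of several stacks of vectors, linked by $O(k^2)$ arrays of coordinates.

All three build on the coordinate arrays of [BRSVW], in which the constraints on a vector depend on its position in a tuple.

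### What is new

The theorems are known. The contribution is the two constructions and their proofs. The directed proof makes three changes to the earlier approach.

1. Coordinate arrays are replaced by certificates that ignore position. No pattern of constraints has to be maintained along a path.
2. Certificates are carried by letters of the same alphabet as the input sets, and every edge shifts a word by one letter. There are no layers or special vertices, so one path construction serves every pair of vertices.
3. An asymmetric relation between letters decides which certificate is in force. This replaces the back edges and coordinate-change edges, and the accounting of how a path may use them.

The price is that the degree of $\operatorname{poly}(d)$ is $2^{O(k)}$ rather than $O(k)$. This does not affect the lower bound.

Sections 2 and 3 are the complete proof of Theorems 1 and 2. Section 4 treats undirected graphs and is not needed for either.

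## 2. Proof of Theorem 1

### Certificates

A **certificate** is a $k$-wise intersecting family $F$ of at most $2k$ subsets of $[d]$, each of size at most $4^k$. It **covers** a set $a$ if $a$ contains a member of $F$. A certificate is described by a constant number of elements of $[d]$, so all certificates can be listed in $\operatorname{poly}(d)$ time.

**Lemma 3.** A family $B$ of at most $2k$ subsets of $[d]$ is $k$-wise intersecting if and only if some certificate covers all its members.

*Proof.* Any $k$ sets covered by a certificate $F$ contain $k$ members of $F$, and these have a common element. Conversely, let $B$ be $k$-wise intersecting. Pick a common element of each nonempty subfamily of size at most $k$, and let $C$ be the set of picked elements. Then $|C|\le2^{2k}$, and $\{b\cap C:b\in B\}$ is a certificate covering every member of $B$. ∎

### The graph

A **guard** is a triple $(F,r,S)$ consisting of a certificate $F$, a *name* $r\in[4k^2]$, and a *list* $S\subseteq[4k^2]$ of at most $2k$ names. This guard **beats**

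- a set $a\in A$ if $F$ covers $a$;
- a guard $(F',r',S')$ if $r'\in S$ and $r\notin S'$.

Two guards, equal or not, never beat each other.

Let $X$ be the set of guards, and take the alphabet $\Sigma=A\sqcup X$. A word of length $k$ is **legal** if one of its letters is a guard that beats the other $k-1$ letters. We call that letter the **winner** of the word.

> The vertices of $G$ are all words in $\Sigma^{k-1}$. Each legal word $w_1\cdots w_k$ gives an edge from $w_1\cdots w_{k-1}$ to $w_2\cdots w_k$.

A **window** of a word is a block of $k$ consecutive letters. A walk of length $L$ from $u$ to $v$ is the same thing as a word of length $L+k-1$ that begins with $u$, ends with $v$, and has only legal windows.

We have $|X|\le\operatorname{poly}(d)$. Every legal word contains a guard, so there are at most $k|X||\Sigma|^{k-1}$ candidate edges to test. Hence $G$ can be built in time $n^{k-1}\operatorname{poly}(d)$.

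### If $A$ is $k$-wise intersecting, the diameter is at most $k$

Let $u,v$ be any two vertices, and consider their $2k-2$ letters. By Lemma 3, some certificate $F$ covers all the sets among these letters. Let $S$ consist of the names of the guards among them. The lists of these guards contain at most $(2k-2)\cdot2k<4k^2$ names in total, so some name $r$ is on none of those lists.

The guard $x=(F,r,S)$ beats every letter of $u$ and $v$. Every window of the word $u\,x\,v$ contains $x$, and is therefore legal. This is a walk of length $k$ from $u$ to $v$.

### Otherwise, the diameter is at least $2k-1$

Let $a_1,\dots,a_k\in A$ have empty intersection, and put
$$s=a_2a_3\cdots a_k,\qquad t=a_1a_2\cdots a_{k-1}.$$
The $a_i$ are nonempty, so they are not all equal, and hence $s\ne t$.

Suppose there is a walk from $s$ to $t$ of length at most $2k-2$. Its word has at most $3k-3$ letters. It has a legal window and so contains a guard, whereas $s$ and $t$ contain none. The word therefore has the form
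$$s\,z\,t,\qquad 1\le|z|\le k-1,$$
with all its guards in $z$.

Some window contains all of $z$. Let $x$ be its winner, say the $i$-th letter of $z$. Then $x$ beats every other guard in the whole word, so none of them beats $x$. Consequently **$x$ is the winner of every window that contains it**.

The window ending at $x$ contains the last $k-i$ letters of $s$, which are $a_{i+1},\dots,a_k$. The window starting at $x$ contains at most $k-i$ letters of $z$, so it contains the first $i$ letters of $t$, which are $a_1,\dots,a_i$. Thus the certificate of $x$ covers all of $a_1,\dots,a_k$. By Lemma 3 these sets have a common element, a contradiction. ∎

## 3. Proof of Theorem 2

This step is standard. Suppose the approximation algorithm exists. We may assume $\varepsilon\le1/(k-1)$.

Given $A$, build $G$ and test in linear time whether it is strongly connected. If it is not, then $A$ is not $k$-wise intersecting. If it is, run the algorithm. The output is at most $k$ when the diameter is at most $k$, and exceeds $k$ when the diameter is at least $2k-1$. So we solve $k$-OV in time
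$$n^{k-(k-1)\varepsilon}\operatorname{poly}(d).$$

Now apply Williams's reduction [W]. Take a CNF formula with $M$ clauses and $N$ variables, padded so that $k$ divides $N$. Split the variables into $k$ equal blocks. The ground set consists of the $M$ clauses and $k$ markers. For each block $i$ and each assignment to that block, put into $A$ the set consisting of

- all clauses that this partial assignment does not satisfy, and
- all markers except the $i$-th.

Any $k$ of these sets have empty intersection exactly when they come from all $k$ blocks and their assignments together satisfy the formula.

Here $n\le k2^{N/k}$ and $d=M+k$. So satisfiability is decided in time $2^{(1-\gamma)N}\operatorname{poly}(N,M)$, where $\gamma=(k-1)\varepsilon/k$ does not depend on the clause width. This contradicts SETH. ∎

The reductions are deterministic, so the same proof rules out randomized algorithms under the randomized hypotheses.

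## 4. Undirected graphs

The same certificates give a short proof of the reduction of [DLV].

**Theorem 4.** Theorem 1, and hence Theorem 2, also holds for unweighted undirected graphs.

The proof in Section 2 rests on two facts. A short walk must use one certificate at two distant times, and the sets stored in a vertex can only be forgotten gradually. We now enforce these facts separately. The first is handled by a lemma that does not involve $A$.

**Lemma 5.** Given $q\ge1$ colours, one can build in $\operatorname{poly}(q)$ time an undirected edge-coloured multigraph $H$, with loops allowed, and vertices $s_0,t_0$ such that:

- **(a)** For all vertices $U,V$ and every colour $c$, there is a walk from $U$ to $V$ with exactly $k$ edges, all of colour $c$.
- **(b)** Every walk $e_1,\dots,e_L$ from $s_0$ to $t_0$ with $L\le2k-2$ has two edges $e_i,e_j$ of the same colour with $j\ge i+k-1$.

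*Proof.* A *stack* is a sequence of pairs $(c,\tau)$, where $c$ is a colour and $\tau\in[k-1]$ is a *counter*. A vertex of $H$ is a set of stacks of height at most $2k$ that has at most $2^h$ stacks of height $h$, for each $h$. Each vertex is described by a constant number of pairs, so there are $\operatorname{poly}(q)$ vertices. Let $s_0$ contain only the empty stack, and let $t_0=\emptyset$.

Write $(c,\tau)U$ for the set obtained from $U$ by discarding the stacks of height $2k$ and pushing $(c,\tau)$ onto each remaining stack. For all $U,V,c$, add edges of colour $c$ forming the walk $T_0,\dots,T_k$, where
$$T_0=U,\qquad T_\tau=(c,\tau)U\,\cup\,(c,k-\tau)V\quad(0<\tau<k),\qquad T_k=V.$$
Each $T_\tau$ is a vertex, because $2^{h-1}+2^{h-1}=2^h$. This proves (a).

For (b), note that exchanging $U$ and $V$ reverses this walk. So every step of any walk in $H$ has the form $T_\tau\to T_{\tau+1}$ for some $U,V,c,\tau$. Along $e_1,\dots,e_L$ we follow one stack $\sigma$ belonging to the current vertex, starting with the empty stack. At a step $T_\tau\to T_{\tau+1}$ we update it as follows.

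- If $\tau=0$, push $(c,1)$. The stack is not discarded, since fewer than $2k$ steps have been taken.
- If $0<\tau<k-1$, increase the top counter by one if $\sigma\in(c,\tau)U$. Otherwise $\sigma\in(c,k-\tau)V$, and we decrease it by one.
- If $\tau=k-1$, pop the top pair if $\sigma\in(c,1)V$. Otherwise $\sigma\in(c,k-1)U$, and we *stop*.

Unless we stop, the new stack belongs to $T_{\tau+1}$. Since $t_0$ is empty, we must stop at some edge $e_j$. The top pair is then $(c,k-1)$, where $c$ is the colour of $e_j$. This pair was pushed as $(c,1)$ at an earlier edge $e_i$ of colour $c$. Its counter changes by at most one per step, so at least $k-2$ steps lie strictly between $e_i$ and $e_j$. ∎

*Proof of Theorem 4.* Build $H$ with the certificates as colours. A **memory** is a function $f:A\to\{0,\dots,k-1\}$ such that
$$|\{f>i\}|\le k-1-i\qquad\text{for }0\le i\le k-1,$$
where $\{f>i\}$ denotes $\{a\in A:f(a)>i\}$. Think of $f(a)$ as the number of steps needed to forget $a$.

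The vertices of our graph are the pairs $(f,U)$ of a memory and a vertex of $H$. Join $(f,U)$ and $(g,V)$ when all of the following hold:

1. $|f(a)-g(a)|\le1$ for all $a\in A$.
2. The family $B=\{f>0\}\cup\{g>0\}$ has at most $k-1$ members.
3. $H$ has an edge $UV$ whose colour covers every member of $B$.

Loops do not affect distances and can be deleted. There are $O(n^{k-1})$ memories, and $O(n^{k-1})$ pairs $(f,g)$ satisfying condition 2. Enumerating these pairs together with the edges of $H$ builds the graph in time $n^{k-1}\operatorname{poly}(d)$.

*Suppose $A$ is $k$-wise intersecting.* Take any vertices $(f,U)$ and $(g,V)$. By Lemma 3, some certificate $c$ covers every member of $\{f>0\}\cup\{g>0\}$. Let $T_0,\dots,T_k$ be a walk of colour $c$ from $U$ to $V$. For $0\le\tau\le k$ put
$$f_\tau=\max\{f-\tau,\ g-(k-\tau),\ 0\}.$$
Then $f_0=f$ and $f_k=g$. Each $f_\tau$ is a memory because, writing $y^+=\max(y,0)$,
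$$|\{f_\tau>i\}|\le(k-1-i-\tau)^++(\tau-1-i)^+\le k-1-i.$$
Consecutive pairs $(f_\tau,T_\tau)$ satisfy condition 1 by the definition of $f_\tau$, and condition 3 by the choice of $c$. For condition 2, the family
$$\{f_\tau>0\}\cup\{f_{\tau+1}>0\}=\{f>\tau\}\cup\{g>k-1-\tau\}$$
has at most $(k-1-\tau)+\tau=k-1$ members. So the diameter is at most $k$.

*Suppose $a_1,\dots,a_k\in A$ have empty intersection.* Define memories by $f(a_h)=k-h$ and $g(a_h)=h-1$ for $h\in[k]$. Take the largest value if a set is repeated, and the value $0$ on all other sets.

Suppose $(f_0,U_0),\dots,(f_L,U_L)$ is a walk from $(f,s_0)$ to $(g,t_0)$ with $L\le2k-2$. Step $i$ goes from index $i-1$ to index $i$. By Lemma 5(b), two steps $i$ and $j\ge i+k-1$ satisfy condition 3 with the same certificate $c$. Since $L-j\le k-1-i$, condition 1 gives
$$f_{i-1}(a_h)\ge(k-h)-(i-1)>0\qquad\text{for }h\le k-i,$$
$$f_j(a_h)\ge(h-1)-(L-j)>0\qquad\text{for }h>k-i.$$
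So $c$ covers all of $a_1,\dots,a_k$, contradicting Lemma 3. The diameter is therefore at least $2k-1$. Section 3 now applies unchanged. ∎

## Sources of ideas

Storing $k-1$ input vectors in a vertex, replacing them one at a time, and witnessing non-orthogonality by a constant number of coordinates all come from [BRSVW]. Lemma 3 is a position-free variant of their coordinate arrays; compare [DLV, Section 2]. Memories play the role of the stacks of vectors in [DLV]. The shift graph is de Bruijn's [dB]. The names and lists give an elementary asymmetric relation in which every small set is beaten by a single element. For tournaments this is Schütte's property, studied by Erdős [E].
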